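\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\title[Pointed Hopf actions on division algebras]
{Polynomial identities and pointed Hopf actions on division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}

\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}

\newcommand\pf{\begin{proof}}
\newcommand\epf{\end{proof}}
\newcommand\End{\operatorname{End}}
\newcommand\ad{\operatorname{ad}}
\newcommand\gr{\operatorname{gr}}
\newcommand\pr{\operatorname{pr}}
\newcommand\GL{\operatorname{GL}}
\newcommand\id{\operatorname{id}}
\newcommand\BB{\mathcal B}
\newcommand\UU{\mathcal U}
\newcommand\OO{\mathcal O}
\newcommand\TT{\mathcal T}
\newcommand\GG{\mathbb G}
\newcommand\Z{\mathbb Z}
\newcommand\tq{\widetilde q}
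\newcommand\tB{\widetilde{\mathcal B}}
\newcommand\eps{\varepsilon}
\newcommand\sw[1]{{}_{(#1)}}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\noindent
{\sc Abstract}.
\emph{
Let $H$ be a finite-dimensional pointed Hopf algebra in characteristic zero
whose group~$G$ of grouplike elements is abelian. We ask when $H$ acts inner
faithfully on a division algebra of finite dimension over its center.
If $H$ is of Cartan type, in particular if $|G|$ is prime to~$6$,
we construct such an action, and even a Hopf Galois one.
The division algebra is obtained from a twisted algebra and
a universal algebra of polynomial identities.
If $|G|$ is odd, or if all edge labels of the Dynkin diagram have order greater than~$30$,
we answer the question completely: an action exists if and only if
the non-Cartan vertices are pairwise nonadjacent and the corresponding
generators lie in the Jacobson radical of~$H$.
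We exhibit a pointed Hopf algebra of dimension~$72$ with no such action.
It does not act inner faithfully on the skew field of any quantum torus either,
contrary to a conjecture of Artamonov.
}

\bigskip
\noindent
{\sc Key Words:}
pointed Hopf algebra, division algebra, Galois extension, cocycle,
polynomial identity, Nichols algebra

\bigskip
\noindent
{\sc Mathematics Subject Classification (2020):}
16T05, 16K20, 16R50, 16S40, 17B37

\section*{Introduction}

This paper is about actions of finite-dimensional Hopf algebras on
\emph{central division algebras}, that is, on division algebras of finite
dimension over their center. The ground field is algebraically closed of
characteristic zero. Fields have few quantum symmetries: a semisimple
Hopf algebra acting inner faithfully on a field is a group algebra~\cite{EW1},
and the pointed ones that do so are severely restricted~\cite{EW2}.
Cuadra and Etingof therefore asked which finite-dimensional Hopf algebras
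act inner faithfully on a central division algebra~\cite[Question~1.1]{CE}.
Earlier, Artamonov had conjectured that all of them act inner faithfully
on a quantum torus~\cite[Conj.~0.1]{Ar}.

The pointed case of the question was taken up by Etingof and Negron~\cite{EN}.
They constructed actions of the bosonizations of Nichols algebras of Cartan type,
of small quantum groups and some of their relatives, of generalized Taft algebras,
and of one Hopf algebra that is not of Cartan type.
The answer was positive in each of their examples.

We consider an arbitrary finite-dimensional pointed Hopf algebra~$H$
with abelian group~$G$ of grouplike elements. It need not be graded.
It is generated by~$G$ and by skew-primitive elements~$x_i$ indexed by the
vertices of a labelled graph, its Dynkin diagram. Some of these vertices
are called \emph{Cartan vertices} (see Section~\ref{basics}).
We prove that $H$ acts inner faithfully on a central division algebra
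as soon as the following condition holds:

\begin{quote}
$(*)$ \emph{no two non-Cartan vertices are adjacent, and $x_v$ lies in the
Jacobson radical of~$H$ for each non-Cartan vertex~$v$.}
\end{quote}

\noindent
If all vertices are Cartan, then the action can be chosen to be Hopf Galois.
This covers every~$H$ for which $|G|$ is prime to~$6$, and all the Hopf algebras
classified in~\cite{AS}.

We also prove the converse of both statements when $|G|$ is odd, and
when all edge labels have order greater than~$30$ (Theorem~\ref{main}).
In particular, there are pointed Hopf algebras that act inner faithfully on no central
division algebra. One of them has dimension~$72$, and we show that it is a
counterexample to Artamonov's conjecture as well.
We do not settle the converse for the remaining diagrams, which involve roots of unity
of small order, and we do not treat nonabelian groups.

Our construction follows Aljadeff and Kassel~\cite{AK}, who attach two algebras
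to a cocycle: a twisted algebra that is a Galois extension of a large base,
and a universal algebra of polynomial identities, which they embed by a
single generic evaluation into an algebra with polynomial coefficients.
We use one algebra of each kind.
The twisted algebra supplies a domain on which $H$ acts by inner skew derivations.
This action need not be faithful on~$G$.
The universal algebra supplies generic elements that make it faithful, and even Hopf Galois.
The point is that this universal algebra has no zero-divisors (Theorem~\ref{domain}).

Other ideas are borrowed too. Inner skew derivations were used to
study Hopf actions in~\cite{MS}, \cite{EW2},~\cite{EN}.
The proof of Theorem~\ref{domain} is modelled on Merkurjev's computation of
generic indices~\cite{Me}; for generic embeddings of division algebras,
see~\cite{FSS},~\cite{RS}. The way we adjoin non-Cartan vertices is suggested by
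Feigin's homomorphism (see~\cite{Be}), and relations are lifted one at a time as in~\cite{A+}.
Reduction modulo a prime was applied to Hopf actions in~\cite{CEW},~\cite{EW3}.

Here is the plan. Section~\ref{basics} lists the structure theorems that we quote.
Sections~\ref{inner} and~\ref{necessary} give the obstructions.
We introduce the universal algebra in Section~\ref{universal}, apply it
to Cartan type in Section~\ref{Cartan}, and adjoin the non-Cartan vertices
in Section~\ref{adjoin}. The results are assembled in Section~\ref{classification}
and illustrated in rank two in Section~\ref{examples}.
A first appendix contains a divisibility lemma needed in Section~\ref{universal};
a second one deals with quantum tori.

\section{Preliminaries}\label{basics}

The ground field~$k$ is algebraically closed of characteristic zero.
We write $\Delta(h) = \sum h\sw1 \otimes h\sw2$ for a comultiplication
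and $S$ for an antipode, and we set $\ad(h)y = \sum h\sw1 \, y \, S(h\sw2)$.

\subsection{Actions}

Let $H$ be a finite-dimensional Hopf algebra and $D$ an $H$-module algebra.
The action is \emph{inner faithful} if no nonzero Hopf ideal annihilates~$D$.
Equivalently, a finite direct sum of tensor powers of~$D$ is a faithful $H$-module~\cite{PQ}.
The action is \emph{Hopf Galois} if $D^H \subset D$ is an $H^*$-Galois extension.
When $D$ is a division algebra, this holds if and only if $D$ is a faithful
module over~$D \# H$, see~\cite[Th.~8.3.7]{Mo}.

\subsection{Pointed Hopf algebras}

From now on $H$ is a finite-dimensional pointed Hopf algebra whose group~$G$
of grouplike elements is abelian. We fix $x_1, \ldots, x_{\theta} \in H$,
elements $g_i \in G$, and characters $\chi_i$ of~$G$ with
\begin{equation}\label{generators}
\Delta(x_i) = x_i \otimes 1 + g_i \otimes x_i \, , \qquad
g x_i g^{-1} = \chi_i(g) \, x_i \quad (g\in G)\, ,
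\end{equation}
in such a way that $P_g = \{ a \in H \mid \Delta(a) = a \otimes 1 + g \otimes a \}$
is, for each $g \in G$, the direct sum of $k(1-g)$ and of the lines $kx_i$ with $g_i = g$
(see~\cite{AS}). Set
$$q_{ij} = \chi_j(g_i) \, , \qquad \tq_{ij} = q_{ij} q_{ji} \, ,$$
and let $N_i$ be the order of~$q_{ii}$; it is at least~$2$.

The \emph{Dynkin diagram} has vertices $1, \ldots, \theta$, labelled by the~$q_{ii}$.
Two vertices $i \neq j$ are \emph{adjacent} if $\tq_{ij} \neq 1$, and the edge
is then labelled by~$\tq_{ij}$. The vertex~$i$ is \emph{Cartan} if
$\tq_{ij}^{\, N_i} = 1$ for all~$j$. In this case $\tq_{ij} = q_{ii}^{a_{ij}}$,
where $a_{ii} = 2$ and $-N_i < a_{ij} \leq 0$ for $j \neq i$, and
$s_i(\alpha_j) = \alpha_j - a_{ij} \alpha_i$ defines a reflection
of $\Z^{\theta} = \bigoplus_j \Z \alpha_j$.
We say that $H$ is \emph{of Cartan type} if all vertices are Cartan.

Let $V$ be the span of the~$x_i$ and $T = T(V) \# kG$ the Hopf algebra
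generated by $G$ and~$V$ subject only to~\eqref{generators}.
Let $\pi : T \to H$ be the obvious morphism and $I$ its kernel.
The algebra $T$ is $\Z^{\theta}$-graded with $\deg x_i = \alpha_i$.
If $r \in T(V)$ has degree $\sum n_i \alpha_i$, we set
$g_r = \prod g_i^{n_i}$ and $\chi_r = \prod \chi_i^{n_i}$.
We denote by $F_n$ the span of the elements of total degree at most~$n$,
and by $\BB(V)$ the Nichols algebra of~$V$.

The element $r = x_i^{N_i}$ of~$T$ satisfies $\Delta(r) = r \otimes 1 + g_r \otimes r$.
So do the \emph{Serre elements}
\begin{equation}\label{Serre}
r = \ad(x_i)^{m+1} x_j \, , \quad \text{where} \;\; i \neq j\, , \;\;
\tq_{ij} = q_{ii}^{-m} \, , \;\; 0 \leq m \leq N_i - 2 \, .
\end{equation}
For the latter we have $\chi_r(g_r) = q_{ii}^{m+1} q_{jj}$.

We rely on the following known results.

\begin{Thm}\label{known}
(a) {\rm \cite{An1}} The map $\pi$ sends $F_n$ onto the $n$-th term of the coradical
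filtration of~$H$ and induces an isomorphism $\BB(V) \# kG \cong \gr H$.

(b) {\rm \cite[Th.~3.1]{An1}, \cite[Prop.~6.2]{AKM}}
The kernel of $T(V) \to \BB(V)$ has a finite set of $\Z^{\theta}$-homogeneous
generators~$r$, among them the Serre elements, such that
$(g_r, \chi_r) \neq (g_i, \chi_i)$ for all $r$ and~$i$.

(c) {\rm \cite{AG}} There is a Hopf two-cocycle $\sigma$ on~$\gr H$ such that
$H \cong (\gr H)^{\sigma}$.

(d) {\rm \cite{He1}, \cite{An2} (see also \cite{DP}, \cite[Th.~2.6]{AS})}
If $H$ is of Cartan type, then $(a_{ij})$ is a Cartan matrix of finite type, and
$T(V) \to \BB(V)$ factors through a $\Z^{\theta}$-graded braided Hopf algebra
quotient~$\tB$ of~$T(V)$ with the following properties.
It is a domain. Its subalgebra~$Z$ of left $\BB(V)$-coinvariants is generated
by homogeneous elements~$z_{\beta}$ indexed by the positive roots; the degree of~$z_{\beta}$
is~$N_i \beta$ if $\beta$ is in the Weyl group orbit of~$\alpha_i$.
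We have $zb = g_z(b)\, z$ for $b \in \tB$ and homogeneous $z \in Z$.
Finally, $\tB$ is a free left $Z$-module with a homogeneous basis of $\dim \BB(V)$ elements.
\end{Thm}

\begin{Lem}\label{transparent}
Let $i$ be a Cartan vertex and $\beta$ the image of~$\alpha_i$ under a product of
reflections at Cartan vertices. If $z$ has degree~$N_i \beta$, then
$\chi_z(g_j) \chi_j(g_z) = 1$ for every vertex~$j$.
\end{Lem}

\pf
The symmetric bicharacter $(\alpha_j, \alpha_l) \mapsto \tq_{jl}$ of~$\Z^{\theta}$
is invariant under these reflections, and $N_i \alpha_i$ lies in its radical.
\epf

\subsection{Nonexceptional Hopf algebras}

We call $H$ \emph{nonexceptional} if, for every non-Cartan vertex~$v$ and every~$w$
adjacent to~$v$, the triple $(q_{vv}, \tq_{vw}, q_{ww})$ is one of
\begin{equation}\label{shapes}
(-1, q, -1) \, , \quad (-1, q^{-1}, q) \, , \quad (-1, q^{-2}, q) \, , \quad (\omega, q^{-1}, q) \, ,
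\end{equation}
where $\omega$ has order~$3$ and the order of~$q$ is not $1$, $2$, $3$, $4$, or~$6$.

\begin{Lem}\label{tables}
(a) If $|G|$ is odd, then $H$ is nonexceptional. If $|G|$ is prime to~$6$,
then $H$ is of Cartan type.

(b) If all edge labels have order greater than~$30$, then $H$ is nonexceptional.
\end{Lem}

\pf
Both parts are read from Heckenberger's classification~\cite{He2} (see also~\cite{AA}).

(a) A connected diagram whose labels have odd order is of Cartan type, or it is
$(\omega, q^{-1}, q)$, or it is one of the two chains
$(\nu, \nu^{-1}, \nu, \nu^{-1}, \nu^{-3})$ and $(\nu, \nu^{-1}, \nu^{-4}, \nu^{4}, \nu^{-3})$
with $\nu$ of order~$9$. Here vertex and edge labels alternate.
In the two chains only the last vertex is non-Cartan.

(b) A diagram of rank two whose edge label has order greater than~$30$ is
of Cartan type or occurs in~\eqref{shapes}. So $N_v \leq 3$ for a non-Cartan vertex~$v$.
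An edge at~$v$ cannot be of Cartan type, for its label would have order at most~$3$.
\epf

\section{Inner skew derivations}\label{inner}

A \emph{$G$-algebra} is an algebra~$D$ on which $G$ acts by automorphisms.
An element $u \in D$ has \emph{weight}~$\chi$ if $g(u) = \chi(g) u$ for all $g\in G$.
It \emph{implements}~$g$ if $ud = g(d) u$ for all $d \in D$.
A \emph{$g$-derivation} is a linear map~$x$ with $x(ab) = x(a) b + g(a) x(b)$.

Elements $c_i \in D$ of weight~$\chi_i$ define an algebra morphism
$\varphi : T \to D \# kG$ by $\varphi(x_i) = c_i$ and $\varphi(g) = g$.
Then $D$ is a $T$-module algebra for
\begin{equation}\label{action}
t \cdot d = \sum \varphi(t\sw1) \, d \, \varphi(S(t\sw2)) \, ;
\quad \text{thus} \quad x_i \cdot d = c_i d - g_i(d) c_i \, .
\end{equation}
Every action of~$H$ on a central division algebra is of this form, by the next lemma
(compare~\cite{MS},~\cite{EN}).

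\begin{Lem}\label{is-inner}
Let $G$ act on a central division algebra~$D$, and let $x$ be a $g$-derivation
such that $hxh^{-1} = \chi(h) x$ for all $h\in G$, where $\chi(g) \neq 1$.
Then there is $c\in D$ of weight~$\chi$ such that $x(d) = cd - g(d) c$ for all $d\in D$.
This also holds in any positive characteristic prime to~$|G|$.
\end{Lem}

\pf
For central~$z$, the equality $x(zd) = x(dz)$ reads
$$(z - g(z)) \, x(d) = x(z) d - g(d) x(z) \, .$$
If $g(z) \neq z$ for some~$z$, take $c = (z - g(z))^{-1} x(z)$.
Otherwise each $x(z)$ implements~$g$, hence is fixed by~$g$.
As $g(x(z)) = \chi(g) x(z)$, we get $x(z) = 0$.
By the Skolem--Noether theorem, some $u \neq 0$ implements~$g$. The map $u^{-1} x$ is
a derivation that is linear over the center, so it is $d \mapsto ed - de$ for some~$e$;
take $c = ue$.
In both cases $\chi(h)^{-1} h(c)$ defines the same map~$x$ as~$c$ does.
Averaging over $h\in G$ gives an element of weight~$\chi$.
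\epf

Until the end of Section~\ref{necessary} we assume that $H$ acts inner faithfully on a
central division algebra~$D$, and we choose elements~$c_i$ as in~\eqref{action}.
They are nonzero, since $x_i$ generates a nonzero Hopf ideal.

\begin{Lem}\label{normal}
Let $r \in T(V)$ be homogeneous with $\Delta(r) = r \otimes 1 + g_r \otimes r$
and $\pi(r) = \lambda (1 - g_r)$, where we take $\lambda = 0$ if $g_r = 1$.
Then $u = \varphi(r) - \lambda$ has weight~$\chi_r$ and implements~$g_r$.
If $\chi_r(g_r) \neq 1$, then $\varphi(r) = 0$.
\end{Lem}

\pf
If $\lambda \neq 0$, then $\chi_r$ is trivial; so $u$ has weight~$\chi_r$ in all cases.
By~\eqref{action}, $\varphi(r) d - g_r(d) \varphi(r) = \lambda (d - g_r(d))$,
which says that $u$ implements~$g_r$. Taking $d = u$ gives $u^2 = \chi_r(g_r) u^2$,
whence the last assertion.
\epf

For $r = x_i^{N_i}$ we have $\chi_r(g_r) = 1$, so that $(g_r, \chi_r) \neq (g_j, \chi_j)$ for all~$j$.
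Therefore $x_i^{N_i} = \mu_i (1 - g_i^{N_i})$ in~$H$, and the lemma applies to
$$u_i = c_i^{N_i} - \mu_i \, .$$
If $u_i$ were zero, then $c_i$ would be algebraic over~$k$, hence a scalar;
but $g_i(c_i) \neq c_i$. Thus $u_i \neq 0$.

\begin{Thm}\label{obstruction}
If $H$ acts inner faithfully on a central division algebra, then
$\tq_{ij}^{\, N_i N_j} = 1$ for all $i$ and~$j$.
\end{Thm}

\pf
We have $u_i u_j = q_{ij}^{N_i N_j} u_j u_i = \tq_{ij}^{\, N_i N_j} u_i u_j$ and $u_i u_j \neq 0$.
\epf

\section{The constraints at a non-Cartan vertex}\label{necessary}

We keep the notation of Section~\ref{inner} and assume moreover that $H$ is nonexceptional.
Theorem~\ref{obstruction} rules out the first triple in~\eqref{shapes}. So, if $v$ is
non-Cartan and $w$ is adjacent to~$v$, then $\tq_{vw} = q_{ww}^{-m}$ with
\begin{equation}\label{numbers}
(N_v, m) \in \{ (2,1), (2,2), (3,1) \} \quad \text{and} \quad N_w \notin \{1,2,3,4,6\} \, .
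\end{equation}
As $N_w > 3$, the vertex~$w$ is Cartan. Hence no two non-Cartan vertices are adjacent.

Define an automorphism of~$D$ by $\tau_i(d) = c_i^{-1} g_i(d) c_i$.
It commutes with~$G$, and $\tau_i(c_i) = q_{ii} c_i$. By induction on~$n$,
\begin{equation}\label{powers}
x_i^n \cdot d = c_i^n \, (1 - \tau_i)(1 - q_{ii} \tau_i) \cdots (1 - q_{ii}^{n-1} \tau_i)(d) \, .
\end{equation}
If $u$ has weight~$\chi$ and implements~$g$, then
\begin{equation}\label{tau-normal}
\tau_i(u) = \chi(g_i) \, \chi_i(g) \, u \, .
\end{equation}

\begin{Lem}\label{eigen}
Let $i$, $j$, $m$ be as in~\eqref{Serre}, with $q_{ii}^{m+1} q_{jj} \neq 1$. Then
$c_j = t_0 + \cdots + t_m$, where $t_l$ has weight~$\chi_j$ and $\tau_i(t_l) = q_{ii}^{-l} t_l$.
\end{Lem}

\pf
By Theorem~\ref{known}\,(b), the image in~$H$ of the Serre element~$r$ is a multiple of $1 - g_r$.
Lemma~\ref{normal} gives $x_i^{m+1} \cdot c_j = \varphi(r) = 0$. Now use~\eqref{powers}.
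\epf

\begin{Lem}\label{commute}
If $v$ is non-Cartan and $w$ is adjacent to~$v$, then $\mu_v = 0$ and
$c_v c_w = q_{vw} c_w c_v$. Equivalently to the last equality, $\tau_v(c_w) = c_w$,
or again $\tau_w(c_v) = \tq_{vw} c_v$.
\end{Lem}

\pf
Put $q = q_{ww}$ and $N = N_v$. By~\eqref{numbers} we have $Nm < N_w$, $m \leq N_w - 2$,
and $q^{m+1} q_{vv} \neq 1$. Write $c_v = t_0 + \cdots + t_m$ as in Lemma~\ref{eigen},
and let $l$ be the least index with $t_l \neq 0$.
The eigenvalues $q^{-e}$ ($0 \leq e \leq Nm$) of~$\tau_w$ are distinct, so the component of~$c_v^N$
for the eigenvalue~$q^{-Nl}$ is~$t_l^N \neq 0$. On the other hand $c_v^N = \mu_v + u_v$,
and $\tau_w(u_v) = q^{-Nm} u_v$ by~\eqref{tau-normal}.
If $l < m$, it follows that $l = 0$ and $t_0^N = \mu_v$. Then $t_0$ is a nonzero scalar
of nontrivial weight, which is absurd. Hence $c_v = t_m$ and $\mu_v = 0$.
\epf

\begin{Lem}\label{unlinked}
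If $v$ is non-Cartan and $j \neq v$ is not adjacent to~$v$, then $x_v \cdot c_j$ implements~$g_v g_j$.
\end{Lem}

\pf
By Theorem~\ref{known}\,(b) and Lemma~\ref{normal}, applied to $\ad(x_v) x_j$, we have
$$x_v \cdot c_j = c_v c_j - q_{vj} c_j c_v = \lambda + u \, ,$$
where $u$ has weight $\chi_v \chi_j$ and implements~$g_v g_j$.
Suppose that $\lambda \neq 0$. Then $\chi_j = \chi_v^{-1}$, so that
$q_{jj} = q_{jv}^{-1} = q_{vj} = q_{vv}^{-1}$ and $N_j = N_v$.
Choose $w$ adjacent to~$v$, and let $q = q_{ww}$ and $m$ be as above.
As $w$ is Cartan, $\tq_{jw} = q^{-m'}$ with $0 \leq m' < N_w$. There are three cases.

(i) If $j$ is not adjacent to~$w$, then $m' = 0$.

(ii) If $j$ is adjacent to~$w$ and non-Cartan, then $(N_j, m')$ is as in~\eqref{numbers}.

(iii) If $j$ is adjacent to~$w$ and Cartan, then $m' \leq 3$ by Theorem~\ref{known}\,(d) in rank two,
and $q^{N_v m'} = 1$. By~\eqref{numbers} this forces $N_w = 9$, $N_v = m' = 3$, $m = 1$.

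In each case $m + m' < N_w$, $m' \leq N_w - 2$, and $q^{m'+1} q_{jj} \neq 1$.
By Lemmas~\ref{eigen} and~\ref{commute}, $\lambda + u$ is a sum of eigenvectors of~$\tau_w$
for the eigenvalues $q^{-m}, \ldots, q^{-m-m'}$, none of which is~$1$.
By~\eqref{tau-normal}, $\tau_w(u) = q^{-m-m'} u$. Hence $\lambda = 0$, a contradiction.
\epf

\begin{Prop}\label{radical}
Let $v$ be a non-Cartan vertex.

(a) The element $x_v$ lies in the Jacobson radical of~$H$.

(b) The action of~$H$ on~$D$ is not Hopf Galois.
\end{Prop}

\pf
(a) Put $N = N_v$ and $\tau = \tau_v$. Since $c_v^N = u_v$ implements~$g_v^N$, we have $\tau^N = 1$.
Thus $D = D_1 \oplus \cdots \oplus D_N$, where $\tau$ acts on~$D_n$ as~$q_{vv}^n$.
Call an operator \emph{raising} if it kills~$D_N$ and maps $D_n$ to~$D_{n+1}$ for $n < N$.
By~\eqref{powers}, $x_v$ is raising. The group~$G$ preserves each~$D_n$,
and by Lemma~\ref{commute} so does~$x_j$ if $j$ is adjacent to~$v$.

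Let $j \neq v$ be nonadjacent to~$v$. Set $u = x_v \cdot c_j$ and $b = (1 - q_{vv})^{-1} c_v^{-1} u$.
By Lemma~\ref{unlinked} and~\eqref{tau-normal}, $\tau(u) = q_{vv}^2 u$, so $\tau(b) = q_{vv} b$.
Then $(1 - \tau)(b) = c_v^{-1} u = (1 - \tau)(c_j)$, so $c_j - b$ is fixed by~$\tau$.
Moreover $bd = \tau(g_j(d))\, b$ for all~$d$. It follows that $d \mapsto bd - g_j(d) b$ is raising,
and that it differs from~$x_j$ by an operator preserving each~$D_n$.

The subspaces $D_n \oplus \cdots \oplus D_N$ therefore form a finite chain of $H$-submodules
whose successive quotients are killed by~$x_v$. By~\eqref{generators}, each tensor power
of~$D$ has such a chain, hence so does some faithful module. So the ideal $H x_v H$ is nilpotent.

(b) Let $w$ be adjacent to~$v$. The element $y_i = c_i - x_i$ of $D \# H$ acts by $d \mapsto g_i(d) c_i$.
By Lemma~\ref{commute}, $y_w y_v - q_{wv} y_v y_w$ acts as zero.
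Its term of degree two in $D \otimes \gr H$ is $x_w x_v - q_{wv} x_v x_w$, which is nonzero
in~$\BB(V)$ because $\tq_{vw} \neq 1$. So $D$ is not faithful over~$D \# H$.
\epf

\section{The universal algebra of a division algebra}\label{universal}

Let $K$ be a field of characteristic zero and $\Omega$ a finite-dimensional
division $K$-algebra, whose center may be larger than~$K$.
We embed $\Omega$ into $A = \End_K(\Omega)$ by left multiplications.
Let $\GG \cong \GL_1(\Omega^{\rm op})$ be the algebraic $K$-group of right multiplications by units.
It acts on~$A$ by conjugation and fixes the subalgebra~$\Omega$.

Fix a family $(W_n)$ of $\GG$-stable subspaces of~$A$.
An element of the free product $\Omega *_K K\langle X_n \rangle$ is an \emph{identity}
if it vanishes in~$A$ whenever each~$X_n$ is replaced by an element of~$W_n$.
The \emph{universal algebra}~$\UU$ is the quotient of the free product by the ideal of identities.

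As in~\cite[Sect.~4]{AK}, one evaluation detects all identities.
Let $P$ be the symmetric algebra of $\bigoplus_n W_n^*$, and let
$\xi_n \in W_n^* \otimes_K A$ be the inclusion $W_n \to A$.
Every substitution factors through $X_n \mapsto \xi_n$, and $K$ is infinite.
Hence $\UU$ is the subalgebra of $P \otimes_K A$ generated by $\Omega$ and
the \emph{generic elements}~$\xi_n$. In particular it satisfies a polynomial identity.

\begin{Thm}\label{domain}
The algebra $\UU$ has no zero-divisors.
\end{Thm}

\pf
We may assume the family finite. The algebra $\UU$ lies in the graded algebra
$(P \otimes_K A)^{\GG}$. It suffices to show that a nonzero homogeneous element~$f$ of the
latter is injective as a $P$-linear endomorphism of $P \otimes_K \Omega$.

The image~$M$ of~$f$ is a finitely generated graded $P$-module with a compatible
rational action of~$\GG$. By Hilbert's syzygy theorem,
$$\operatorname{rank} M = \sum_i \, (-1)^i \dim_K \operatorname{Tor}_i^P(M, K) \, .$$
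The scalars in~$\GG$ act trivially on~$P$, and on~$M$ by the identity character.
The Koszul complex shows that each $\operatorname{Tor}_i^P(M,K)$ is a rational $\GG$-module
on which they act by the identity character. By Lemma~\ref{divisibility},
$\dim_K \Omega$ divides the rank of~$M$. This rank is positive, since $M$ is nonzero and
torsion-free. So it equals $\dim_K \Omega$, and $f$ is injective.
\epf

\section{The case of Cartan type}\label{Cartan}

In this section $H$ is of Cartan type, and $\tB$ and~$Z$ are as in Theorem~\ref{known}\,(d).

\subsection{The twisted algebra}\label{twisted}

We first normalize the cocycle~$\sigma$ of Theorem~\ref{known}\,(c).
Let $\sigma_0$ be the inflation to $\gr H$ of its restriction to~$kG$.
Comparing terms of top degree shows that $\gr \bigl( (\gr H)^{\sigma} \bigr) = (\gr H)^{\sigma_0}$,
and $(\gr H)^{\sigma}$ is the deformation of the latter by $\sigma * \sigma_0^{-1}$.
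We may therefore assume that $\sigma = 1$ on $G \times G$, and that the identification
$H = (\gr H)^{\sigma}$ induces the identity of~$\gr H$.

\begin{Prop}\label{C}
There is a $G$-algebra~$C$ without zero-divisors, generated by linearly independent
elements~$c_i$ of weight~$\chi_i$, with the following properties.

(a) It contains the $G$-algebra~$Z$ and is a free left $Z$-module of rank $\dim \BB(V)$.
Each homogeneous $z \in Z$ implements~$g_z$ on~$C$.

(b) The algebra $E = C \# kG$ is a left $H$-comodule algebra with
$\delta(g) = g \otimes g$ and $\delta(c_i) = x_i \otimes 1 + g_i \otimes c_i$.
Its subalgebra~$Z'$ of coinvariants is spanned by the elements $z g_z^{-1}$
with $z\in Z$ homogeneous.
\end{Prop}

\pf
Let $a \mapsto \bar a$ be the projection $\tB \# kG \to \gr H$. Let $E$ be the vector space
$\tB \# kG$ with the twisted product
$$a * b = \sum \sigma(\bar a\sw1, \bar b\sw1) \, a\sw2 \, b\sw2 \, .$$
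It is a left comodule algebra over $H = (\gr H)^{\sigma}$ for
$\delta(a) = \sum \bar a\sw1 \otimes a\sw2$.
The coinvariants do not depend on the product, so they are spanned by the~$z g_z^{-1}$.
Since $\sigma = 1$ on $G\times G$, the algebra $E$ contains~$kG$, and its associated graded algebra
for the total degree is $\tB \# kG$.

We have $\Delta(\tB g) \subset (\tB \# kG) \otimes \tB g$, whence
$\tB g * \tB h \subset \tB gh$ for $g, h \in G$. So the subspace~$\tB$ is a subalgebra~$C$ of~$E$,
stable under conjugation by~$G$, and $E = C \# kG$. As $\gr C = \tB$, it is a domain.
Multiplication by a coinvariant is not affected by the twist.
Hence $z g_z^{-1}$ still commutes with~$C$, and the product and the $G$-action on~$Z$ are unchanged.
Freeness passes from $\gr C$ to~$C$. This proves~(a).

Let $\widetilde x_i$ be the generator of~$\tB$ of degree~$\alpha_i$. Its image in $\gr H$,
viewed in~$H$, is $x_i + a_i (1 - g_i)$ for some $a_i \in k$.
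Then $c_i = \widetilde x_i - a_i$ has the coaction stated in~(b).
The $c_i$ are independent and generate~$C$, since the $\widetilde x_i$ generate~$\gr C$.
Finally, $e = g * c_i * g^{-1} - \chi_i(g) c_i$ has no term of degree one, so it is a scalar.
As $\delta(e) = g_i \otimes e$ and $g_i \neq 1$, it is zero.
\epf

The action in the next lemma is an instance of the Miyashita--Ulbrich action.

\begin{Lem}\label{MU}
Let $D \supset C$ be a $G$-algebra on which each $z_{\beta}$ implements~$g_{z_{\beta}}$.
Then the action~\eqref{action} of~$T$ on~$D$ factors through~$H$.
\end{Lem}

\pf
The canonical map $E \otimes_{Z'} E \to H \otimes E$, $e \otimes e' \mapsto \delta(e)(1 \otimes e')$,
sends $\sum \varphi(t\sw1) \otimes \varphi(S(t\sw2))$ to $\pi(t) \otimes 1$.
So it is surjective, and it is bijective by the Kreimer--Takeuchi theorem~\cite[Th.~8.3.1]{Mo}.
The above tensor thus vanishes for $t \in I$.
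Each $d \in D$ commutes with~$Z'$ in $D \# kG$, so that $e \otimes e' \mapsto ede'$ is well defined
on $E \otimes_{Z'} E$. Hence $t \cdot d = 0$ for $t \in I$.
\epf

\subsection{Adjoining generic elements}

\begin{Thm}\label{Galois}
If $H$ is of Cartan type, then there is a central division $G$-algebra $Q \supset C$
satisfying the hypothesis of Lemma~\ref{MU} on which the action of~$H$ is Hopf Galois.
\end{Thm}

\pf
Choose a surjection $\lambda \mapsto g_{\lambda}$ from a free abelian group~$\Lambda$ of finite rank onto~$G$.
The skew group algebra $C \rtimes \Lambda = \bigoplus_{\lambda} y_{\lambda} C$ is a domain.
It is a finite module over the central subalgebra generated by the~$z_{\beta}^{|G|}$ and
the~$y_{\lambda}$ with $g_{\lambda} = 1$. Let $K$ be the field of fractions of this subalgebra.
Extending scalars to~$K$ in $Z \rtimes \Lambda \subset C \rtimes \Lambda$,
we obtain finite-dimensional division $K$-algebras $\Omega_0 \subset \Omega$.
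A basis $(b_i)$ of the left $Z$-module~$C$ is a basis of the left $\Omega_0$-space~$\Omega$.

For each character~$\psi$ of~$G$ there is a $K$-automorphism~$\kappa_{\psi}$ of~$\Omega_0$ with
$$\kappa_{\psi}(z_{\beta}) = \psi(g_{z_{\beta}})^{-1} z_{\beta} \, , \qquad
\kappa_{\psi}(y_{\lambda}) = \psi(g_{\lambda})^{-1} y_{\lambda} \, .$$
Let $W_{\psi} \subset \End_K(\Omega)$ be the space of maps~$a$ such that
$a(fb) = \kappa_{\psi}(f) a(b)$ for $f \in \Omega_0$ and $b \in \Omega$. It is $\GG$-stable.
Form the universal algebra~$\UU$ with generic elements $\xi_{\psi, n}$ of~$W_{\psi}$,
for all~$\psi$ and all $n \geq 1$. In~$\UU$ we have
\begin{equation}\label{xi}
z_{\beta} \, \xi_{\psi,n} = \psi(g_{z_{\beta}}) \, \xi_{\psi,n} \, z_{\beta} \, , \qquad
y_{\lambda} \, \xi_{\psi,n} = \psi(g_{\lambda}) \, \xi_{\psi,n} \, y_{\lambda} \, .
\end{equation}

Let $D$ be the $k$-subalgebra generated by $C$ and the~$\xi_{\psi,n}$.
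By Theorem~\ref{domain} and Posner's theorem, it has a ring of fractions~$Q$, which is
a central division algebra. By~\eqref{xi}, conjugation by the~$y_{\lambda}$ defines an action
of~$G$ on $D$ and~$Q$. It extends the action on~$C$, the element $\xi_{\psi,n}$ has weight~$\psi$, and
$z_{\beta}$ implements~$g_{z_{\beta}}$. So $H$ acts on~$Q$.

The image of $Q \# H$ in $\End_k(Q)$ contains~$G$ and the operators $d \mapsto g_i(d) c_i$.
It therefore contains the operators $d \mapsto g(d) b_i$, whose number is $|G| \dim \BB(V) = \dim H$.
It remains to prove that they are left linearly independent over~$Q$.
Suppose that $\sum_{i,g} d_{i,g} \, g(d) \, b_i = 0$ for all $d \in Q$.
After clearing denominators, $d_{i,g} \in D$.
Take $d = \xi_{\psi, n}$, with $n$ so large that the variables of~$\xi_{\psi,n}$ occur in no~$d_{i,g}$.
Specialize $\xi_{\psi,n}$ to $a \in W_{\psi}$ and apply the result to $1 \in \Omega$. We obtain
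$$\sum_i \, \Bigl( \sum_g \psi(g) \, d_{i,g} \Bigr) \bigl( a(b_i) \bigr) = 0
\quad \text{in} \;\; P \otimes_K \Omega \, .$$
The values $a(b_i) \in \Omega$ can be prescribed arbitrarily.
So $\sum_g \psi(g) d_{i,g} = 0$ for all $i$ and~$\psi$, and all the $d_{i,g}$ vanish.
\epf

\section{Adjoining the non-Cartan vertices}\label{adjoin}

In this section $H$ satisfies Condition~$(*)$ of the introduction. It may be exceptional.
Let $\Sigma$ be the set of non-Cartan vertices. We grade $T$ by~$\Z^{\Sigma}$, giving
degree~$\alpha_v$ to~$x_v$ for $v \in \Sigma$ and degree zero to~$G$ and to the other~$x_j$.
We call this the \emph{$\Sigma$-degree}. Let $T'$ be the component of $\Sigma$-degree zero and
$\pr : T \to T'$ the projection.

\subsection{Homogeneous relations}

List the generators of Theorem~\ref{known}\,(b) as $r_1, \ldots, r_s$ by increasing total degree.

\begin{Lem}\label{relations}
The ideal~$I$ is generated by $\Sigma$-homogeneous elements $p_1, \ldots, p_s$ with the following
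properties. The term of top total degree of~$p_l$ is~$r_l$; the weight of~$p_l$ for conjugation
by~$G$ is~$\chi_{r_l}$; and $\Delta(p_l) = p_l \otimes 1 + g_{r_l} \otimes p_l$ holds in the
quotient of~$T$ by the Hopf ideal $I_{l-1} = (p_1, \ldots, p_{l-1})$.
\end{Lem}

\pf
Suppose that $p_1, \ldots, p_{l-1} \in I$ have been found. Let $r = r_l$ have total degree~$n$.
We work in $T/I_{l-1}$, with the induced filtration and $\Sigma$-grading.
By Theorem~\ref{known}\,(a), the map $T/I_{l-1} \to H$ is injective on~$F_{n-1}$,
and there is a unique $f \in F_{n-1}$ such that $p = r - f$ maps to zero.
By uniqueness, $p$ has weight~$\chi_r$.
The element $\Delta(p) - p \otimes 1 - g_r \otimes p$ lies in $F_{n-1} \otimes F_{n-1}$
and maps to zero in $H \otimes H$, so it vanishes.

A homogeneous component of~$p$ whose $\Sigma$-degree is not that of~$r$ lies in~$F_{n-1}$.
Its image in~$H$ belongs to~$P_{g_r}$ and has weight~$\chi_r$.
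By Theorem~\ref{known}\,(b), this component is a multiple of $1 - g_r$.
Thus $p = p' + \lambda (1 - g_r)$ with $p'$ of the same $\Sigma$-degree as~$r$.
If this degree is nonzero, then the image of~$p'$ lies in the Jacobson radical of~$H$ by~$(*)$;
hence $\lambda (1 - g_r)$ is a nilpotent element of~$kG$, and is zero.
So $p$ is $\Sigma$-homogeneous in all cases, and we lift it to~$p_l$.
Comparing terms of top degree, we get $I_s = I$.
\epf

In particular $H$ is $\Z^{\Sigma}$-graded. Its component $H' = \pi(T')$ of degree zero is a pointed
Hopf algebra with group~$G$ whose vertices are the Cartan vertices of~$H$.
It is of Cartan type.

\subsection{The action}

\begin{Thm}\label{existence}
If $H$ satisfies~$(*)$, then it acts inner faithfully on a central division algebra.
\end{Thm}

\pf
Apply Section~\ref{Cartan} to~$H'$ to obtain $Z \subset C \subset Q$ and elements $c_j \in C$ for $j \notin \Sigma$.
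Let $D$ be the skew Laurent extension of~$Q$ by variables~$c_v$ ($v \in \Sigma$) with
$$c_v d = g_v(d) c_v \quad (d \in Q) \, , \qquad c_v c_{v'} = q_{vv'} c_{v'} c_v \quad (v \neq v') \, .$$
These relations are consistent because $\tq_{vv'} = 1$. We give~$c_v$ the weight~$\chi_v$.
The algebra~$D$ is a $\Z^{\Sigma}$-graded domain and a finite module over its center.

Let $T$ act on~$D$ by~\eqref{action}. This action respects $\Sigma$-degrees.
If $d$ has degree $\sum n_v \alpha_v$, then
\begin{equation}\label{xv}
x_v \cdot d = (1 - q_{vv}^{n_v}) \, c_v d \, .
\end{equation}
By Lemma~\ref{transparent}, each $z_{\beta}$ implements~$g_{z_{\beta}}$ on~$D$.
So $T'$ acts through~$H'$ by Lemma~\ref{MU}. Lemma~\ref{transparent} also gives
$x_j \cdot Z = 0$ for $j \notin \Sigma$. Hence $H' \cdot (zd) = z (H' \cdot d)$ for every weight vector
$z \in Z$. It follows that the finite-dimensional $G$-stable space
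$\{ z \in Z \mid z c_v \in H' \cdot c_v \}$ is a subalgebra of the domain~$Z$, so it is~$k$. In other words,
\begin{equation}\label{line}
Z c_v \cap (H' \cdot c_v) = k c_v \, .
\end{equation}

We show by induction on~$l$ that $p = p_l$ acts as zero. Put $r = r_l$.
Since $I_{l-1}$ acts as zero, $p$ acts as a $g_r$-derivation.
We distinguish three cases, according to the number of factors~$x_v$ ($v \in \Sigma$) in the monomials of~$p$.

(i) If there is none, then $p$ lies in the kernel of $T' \to H'$ and we are done.

(ii) Suppose that there are at least two. By~\eqref{xv}, each~$x_v$ kills~$Q$,
and it maps $Q c_{v'}^{-1}$ into~$Q$ for all $v' \in \Sigma$. So $p$ kills~$Q$ and all the~$c_{v'}^{-1}$.
Being a skew derivation, it kills~$D$.

(iii) Suppose that $p$ has $\Sigma$-degree~$\alpha_v$. Let $M = \ad(T') x_v \subset T$.
For $y = \ad(t) x_v \in M$ we have $\varphi(y) = t \cdot c_v \in C c_v$, and \eqref{xv} gives
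$$y \cdot d = (1 - q_{vv}^{n_v}) \, \varphi(y) \, d \, .$$
So an element of~$M$ acts as zero if and only if $\varphi$ kills it.

Now take $y = \sum p\sw1 \, S(\pr(p\sw2))$. It lies in~$M$ because $p \in T' x_v T'$.
It has weight~$\chi_r$, and $y \equiv p$ modulo~$I_{l-1}$ by Lemma~\ref{relations}.
Let $H'$ coact on~$T$ by $\delta = (\pi \circ \pr \otimes \id) \Delta$. Then $\delta(M) \subset H' \otimes M$, and
$$\delta(y) - g_r \otimes y \in H' \otimes (M \cap I_{l-1}) \, .$$
By the induction hypothesis, $\varphi$ kills $M \cap I_{l-1}$.
The coaction of Proposition~\ref{C}\,(b) extends to the algebra generated by $E$ and~$c_v$
by $\delta(c_v) = g_v \otimes c_v$, and $\varphi$ is colinear on the subalgebra generated by $T'$ and~$x_v$.
Writing $\varphi(y) = a c_v$ with $a \in C$, we conclude that $\delta(a) = g_r g_v^{-1} \otimes a$.
So $a g_v g_r^{-1}$ is coinvariant, and $a \in Z$. By~\eqref{line}, $a$ is a scalar.
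If it were nonzero, then comparing coactions and weights would give $(g_r, \chi_r) = (g_v, \chi_v)$,
which Theorem~\ref{known}\,(b) excludes. Hence $\varphi(y) = 0$, and $p$ acts as zero.

A skew derivation that vanishes on~$D$ vanishes on its ring of fractions.
The same induction thus shows that $H$ acts on this central division algebra.

A nonzero Hopf ideal of~$H$ meets some~$P_g$, by~\cite[Th.~5.3.1 and~5.4.1]{Mo}.
Taking weight components, it contains an element $1 - g \neq 0$, or a nonzero combination
$x = \sum a_i x_i$ of generators with the same pair $(g_i, \chi_i) = (g, \chi)$.
The first does not annihilate~$Q$, by Theorem~\ref{Galois}. For the second, $c = \sum a_i c_i$ is nonzero
and $x \cdot c = (1 - \chi(g)) c^2 \neq 0$. So the action is inner faithful.
\epf

\section{The classification}\label{classification}

We can now state our main result.

\begin{Thm}\label{main}
Let $H$ be a finite-dimensional pointed Hopf algebra with abelian group~$G$ of grouplike elements.
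Assume that $|G|$ is odd, or that all edge labels have order greater than~$30$,
or more generally that $H$ is nonexceptional.

(a) It acts inner faithfully on a central division algebra if and only if its non-Cartan vertices
are pairwise nonadjacent and the corresponding generators lie in its Jacobson radical.

(b) It has a Hopf Galois action on a central division algebra if and only if it is of Cartan type.

The ``if'' parts hold for exceptional~$H$ as well.
\end{Thm}

\pf
The ``if'' parts are Theorems~\ref{existence} and~\ref{Galois}.
The converses follow from Lemma~\ref{tables}, the first paragraph of Section~\ref{necessary},
and Proposition~\ref{radical}.
\epf

\begin{Cor}\label{six}
If $|G|$ is prime to~$6$, then $H$ has a Hopf Galois action on a central division algebra.
\end{Cor}

The examples below show that $6$ cannot be replaced by $2$ or by~$3$, even if one only
asks for an inner faithful action.

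\begin{Rem}
Among the exceptional edges is $(-1, q, -1)$ with $q$ of order~$4$, which
Theorem~\ref{obstruction} does not exclude. We do not know whether every coradically
graded~$H$ satisfying the conclusion of that theorem acts inner faithfully on a central division algebra.
\end{Rem}

\section{Examples of rank two}\label{examples}

The Nichols algebras used here can be found in~\cite{AA}.

\subsection{The Hopf algebras $H(n)$}\label{Hn}

Let $\zeta$ be a root of unity of odd order $n \geq 3$.
Let $H(n)$ be generated by $\gamma$, $x_1$, $x_2$ subject to
$$\gamma^{2n} = 1 \, , \qquad \gamma x_1 = - x_1 \gamma \, , \qquad \gamma x_2 = - \zeta x_2 \gamma \, ,$$
$$x_1^2 = x_2^2 = (x_1 x_2 + \zeta x_2 x_1)^n = 0 \, ,$$
where $\gamma$ is grouplike, $g_1 = \gamma$, and $g_2 = \gamma^n$.
This is the bosonization of the Nichols algebra of dimension~$4n$ with diagram $(-1, \zeta, -1)$.
So $H(n)$ has dimension~$8n^2$, which is $72$ for $n = 3$.
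Since $\zeta^4 \neq 1$, Theorem~\ref{obstruction} gives the following.

\begin{Cor}
The Hopf algebra $H(n)$ acts inner faithfully on no central division algebra.
\end{Cor}

The diagram $(-1, \zeta^{-1}, \zeta)$ is Weyl equivalent to that of~$H(n)$, but it has only
one non-Cartan vertex. Its bosonizations satisfy~$(*)$, so they do act.

\subsection{An example of odd dimension}

Let $\omega$ and~$q$ have orders $3$ and~$5$. Let $G = \langle a \rangle \times \langle b \rangle$ with
$a$ and~$b$ of orders $3$ and~$5$. Set $g_1 = ab^{-1}$, $g_2 = b$, and
$$\chi_1(a) = \omega \, , \quad \chi_1(b) = 1 \, , \quad \chi_2(a) = 1 \, , \quad \chi_2(b) = q \, .$$
The diagram is $(\omega, q^{-1}, q)$, and only the first vertex is non-Cartan.
The graded Hopf algebra $H_0 = \BB(V) \# kG$ satisfies~$(*)$.

The Hopf subalgebra generated by $G$ and~$x_1$ is a retract of~$H_0$.
Since $\chi_1^3$ is trivial, it has a lifting in which $x_1^3 = 1 - g_1^3$.
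This lifting is given by a cocycle normalized as in \S~\ref{twisted}, which we inflate to a
cocycle~$\sigma$ on~$H_0$. In~$H_0^{\sigma}$ the element~$x_1$ is not nilpotent, because $g_1^3 \neq 1$.
By Theorem~\ref{main}, $H_0$ acts inner faithfully on a central division algebra,
whereas its cocycle deformation~$H_0^{\sigma}$ does not.

\appendix

\section{Representations of $\GL_1(\Omega)$}

\begin{Lem}\label{divisibility}
Let $\Omega$ be a finite-dimensional division algebra over a field~$K$ of characteristic zero.
Let $M$ be a finite-dimensional rational representation of the $K$-group $\GL_1(\Omega)$
on which the scalars act by the identity character. Then $\dim_K \Omega$ divides $\dim_K M$.
\end{Lem}

\pf
Let $L$ be the center of~$\Omega$ and $d$ its degree, so that $\dim_K \Omega = [L:K] \, d^2$.
Fix a prime~$p$.

Consider first an irreducible representation~$M'$ over~$L$ of the $L$-group $\GL_1(\Omega)$,
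on which the scalars act by $t \mapsto t^e$ with $e$ prime to~$p$.
By Tits~\cite{Ti}, over an algebraic closure $M'$ becomes the sum of
$\operatorname{ind}(\Omega^{\otimes e})$ copies of an irreducible $\GL_d$-module~$U$.
This index has the same $p$-part as~$d$. The determinant of~$U$ is a power of the determinant of~$\GL_d$,
so $d$ divides $e \dim U$. Hence the $p$-part of~$d^2$ divides $\dim_L M'$.
Taking a composition series, we may drop the assumption that $M'$ is irreducible.

Let $L'$ be a Galois closure of~$L/K$, with group~$\Pi$. Under the central torus $\GL_1(L)$ we have
$M \otimes_K L' = \bigoplus_e M_e$. Here $e = (e_{\iota})$ runs over families of integers indexed by the
$K$-embeddings $\iota : L \to L'$, and $\sum_{\iota} e_{\iota} = 1$.
Passing to a direct summand of~$M$, we may assume that the families that occur form one $\Pi$-orbit.
Fix one of them,~$e$, and let $\Pi'$ be a Sylow $p$-subgroup of its stabilizer~$\Pi_e$.
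The nontrivial orbits of~$\Pi'$ have cardinality divisible by~$p$, and $\sum e_{\iota} = 1$.
So $\Pi'$ fixes some~$\iota$ with $e_{\iota}$ prime to~$p$.

The fixed field~$K'$ of~$\Pi'$ contains~$\iota(L)$, and $M' = M_e^{\Pi'}$ is a $K'$-form of~$M_e$.
It is a representation of the direct factor $\GL_1(\Omega \otimes_{L, \iota} K')$ of
$\GL_1(\Omega \otimes_K K')$, whose scalars act by $t \mapsto t^{e_{\iota}}$.
Viewed as an $L$-space, it is a representation of the kind considered above.
So the $p$-part of $[L:K]\, d^2$ divides $\dim_K M' = [\Pi_e : \Pi'] \dim_K M$.
As $[\Pi_e : \Pi']$ is prime to~$p$, the lemma follows.
\epf

\section{Quantum tori}

A \emph{quantum torus}~$\TT$ is generated by $X_1^{\pm 1}, \ldots, X_r^{\pm 1}$ with relations
$X_l X_m = b_{lm} X_m X_l$, where $b_{ll} = b_{lm} b_{ml} = 1$. The scalars~$b_{lm}$ need not be roots of unity.
Let $Q$ be its skew field of fractions. Actions of finite-dimensional Hopf algebras extend
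from $\TT$ to~$Q$ by~\cite[Th.~2.2]{SV}. The next result thus disproves Artamonov's conjecture,
both for~$\TT$, as it is stated in~\cite{CE}, and for~$Q$, as it is stated in~\cite{EN}.

\begin{Thm}
The Hopf algebra $H(n)$ of \S~\ref{Hn} does not act inner faithfully on~$Q$.
\end{Thm}

\pf
Suppose that it does. Then for $i = 1, 2$ some $x_i \cdot X_l$ is nonzero.
Write $\gamma^{-1}(X_l) = f_l^{-1} e_l$ with $e_l, f_l \in \TT$.
Consider the finite set consisting of the $e_l$, $f_l$, $\gamma(e_l)$, $\gamma(f_l)$, $\gamma(X_l)$
and the nonzero~$x_i \cdot X_l$. Write each of its members as a fraction, using the
denominator~$1$ for the $e_l$ and~$f_l$.
Let $R \subset k$ be the ring generated by the nonzero coefficients that occur, by the~$b_{lm}$,
by $\zeta$, $\zeta^4 - 1$, and~$2n$, and by the inverses of all these.
Being finitely generated, $R$ maps onto a finite field. By Chevalley's extension theorem it lies in a
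valuation ring~$O$ of~$k$ with residue field~$\overline{\mathbb F}_p$.

Let $\TT_O$ be the $O$-span of the monomials and $\overline{\TT}$ its reduction.
The latter is a quantum torus at roots of unity, so it is a domain and a finite module over its center.
The least valuation of a coefficient defines a valuation on~$\TT$, hence on~$Q$.
Its ring~$\OO$ consists of the fractions $f^{-1} e$ with $e, f \in \TT_O$ and $\bar f \neq 0$.
Its residue ring is the skew field of fractions~$\overline Q$ of~$\overline{\TT}$, a central division algebra.
The members of our finite set are units of~$\OO$.

Thus $\gamma$ maps $\TT_O$ into~$\OO$ and induces a morphism $\overline{\TT} \to \overline Q$.
Its image generates the skew field~$\overline Q$, because $X_l = \gamma(f_l)^{-1} \gamma(e_l)$.
A nonzero kernel would meet the center of~$\overline{\TT}$. Then $\overline Q$ would be finite over a
central subfield of transcendence degree less than~$r$, which is impossible.
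So the morphism is injective, and $\gamma(\OO) \subset \OO$.
The formula $x_i \cdot f^{-1} = - g_i(f)^{-1} (x_i \cdot f) f^{-1}$ now shows that the~$x_i$ preserve~$\OO$ too.

These operators are $O$-linear. They induce on~$\overline Q$ an action of~$\langle \gamma \rangle$ and
nonzero $g_i$-derivations~$x_i$ satisfying the relations of \S~\ref{Hn}.
Lemma~\ref{is-inner} provides nonzero $c_i \in \overline Q$ of weight~$\chi_i$ with
$x_i \cdot d = c_i d - g_i(d) c_i$. The relation $x_i^2 = 0$ says that $c_i^2$ implements~$g_i^2$.
Hence $c_1^2 c_2^2 = \zeta^4 c_1^2 c_2^2$. This is absurd, since $\zeta^4 - 1$ is a unit of~$O$.
\epf

\end{document}
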